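\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\define}{\stackrel{\mbox{\tiny def}}{=}}
\newcommand{\ta}{\tilde a}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\no}[1]{\,{:}#1{:}\,}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inv}{inv}

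\title{\Large\bf A short proof of the diagonalization theorem\\ for the Mattis model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of de Woul and Langmann
that diagonalizes the Mattis model of interacting fermions in 2+1 dimensions.
The kinetic energy is bosonized by a trace argument which needs only diagonal
matrix elements, and completeness of the boson states follows at once. The
interaction is then removed by one affine change of finitely many real
variables, which also proves essential self-adjointness. The proof uses no
Klein factors, partition function identities, or analytic vector estimates.
\end{abstract}

\section{Introduction}
The Mattis model is a quantum field theory of fermions in two space dimensions
whose Fermi surface consists of four straight arcs. It goes back to Mattis
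\cite{Mattis}. De Woul and Langmann gave it a precise definition, and the main
theorem of their paper \cite[Theorem~3.1]{dWL} identifies its Hamiltonian, up
to unitary equivalence, with free bosons plus an explicit quadratic form in
conserved charges. Our purpose is to prove this theorem by a more elementary
route, starting from the anticommutation relations.

\subsection{Jumps and oscillators}
The model can be viewed as a finite set of coupled chiral chains. A basis state
of one chain is a pattern of occupied and empty momenta, and a density operator
$\rho(m)$ lets one particle jump down by $m$ steps. The total number of possible
downward jumps has two interpretations. It is the kinetic energy of the pattern,
measured from the filled sea with the same charge. It is also the expectation
value of the boson energy $\sum_{m>0}\rho(m)^\dag\rho(m)$. Thus the fermion and
boson energies have the same diagonal matrix elements. Our main observation is
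that nothing more has to be computed: by induction on the energy, their
difference $R$ satisfies $\tr R^2=0$.

The interaction involves only finitely many bosons. In suitable real
coordinates they describe a particle in a quadratic potential well, whose
center depends on the charges. It remains to pass to the principal axes of this
well.

\subsection{Summary of results}
Theorem~\ref{thm} is the theorem of \cite{dWL}, for the same couplings and
cutoffs, and with the same dispersion relations, zero-mode term, and
groundstate energy. It includes essential self-adjointness. The proof rests on
the trace argument (Lemma~\ref{lem1D}) and on the change of variables
(Lemma~\ref{lemU}). We use no result of \cite{dWL} and no form of the
boson-fermion correspondence. Beyond linear algebra and elementary Hilbert
space theory, we need only the textbook properties of Hermite functions
recalled in Section~\ref{secUnb}.

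\subsection{Related work}
Models of this type were studied by Mattis \cite{Mattis}, Hlubina
\cite{Hlubina}, and Luther \cite{Luther}, and the regularization used here
originates in \cite{Langmann}. The decomposition into chains is taken from
\cite{Luther,dWL}. The general strategy, which is to bosonize and then
diagonalize, is that of Mattis and Lieb \cite{ML}, and it is also the one in
\cite{dWL}. We simplify each of its two parts.

The first part concerns Kronig's identity \cite{Kronig} for the kinetic energy
and the completeness of the boson states; an early rigorous treatment is
\cite{Uhlenbrock}. In \cite{dWL} these results are quoted from the theory of
vertex algebras \cite{Kac}. Full proofs in the present setting were later
supplied by Langmann and Moosavi \cite{LM}, who construct Klein factors, prove
completeness, and then deduce Kronig's identity. The customary proof of
completeness compares partition functions using Jacobi's triple product
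\cite{Haldane,vDS}. Closest to our argument is the direct verification of
Kronig's identity, as given by Sch\"onhammer \cite[Appendix~A]{Sch} for a band
bounded from below. There one expands the boson energy in fermion operators and
cancels the quartic terms by antisymmetry. Our argument needs neither a count
of states nor the signs of any matrix elements. Two of its ingredients are
standard: the description of the energy by Maya diagrams (see e.g.\
\cite{MJD}), and the fact that $R$ commutes with the densities \cite{ML}. We
have not seen them combined with the trace argument elsewhere.

For the second part, \cite{dWL} uses a product of four exponentials of
unbounded operators, and proves essential self-adjointness separately from
energy bounds and Nelson's theorem. We replace both by a substitution in the
wave function. Normal coordinates are of course classical, and the
Schr\"odinger representation has been used for the Luttinger model before; see
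e.g.\ \cite{Fjaerestad}. Our real coordinates come from Hartley's form of the
Fourier transform \cite{Hartley}. The $2\times2$ eigenvalue problem and the
charge-dependent shift that we arrive at are those of \cite{dWL}.

\subsection{Notation and conventions}
Where possible we keep the symbols of \cite{dWL}. The indices $r,s$ take the
values $\pm$, and $p_\pm$ are the components of a vector $\vp$. Colons mean
that the vacuum expectation value is subtracted. Identities between unbounded
operators hold on the domain $\cD$ defined below unless we say otherwise, and
on this domain $\dag$ denotes the formal adjoint.

\subsection{Plan of paper}
Section~\ref{secPre} defines the model and states our two tools.
Section~\ref{secSol} states the theorem, and Section~\ref{secFin} comments on
it. The bosonization results are proved in Appendix~\ref{appA}, and the theorem
in Appendix~\ref{appB}.

\section{Prerequisites}\label{secPre}

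\subsection{The Mattis model}
Fix lengths $L,\ta>0$ for which $M\define L/\ta$ is an odd integer, and let
\begin{equation}
\begin{split}
\Lambda_s^*&\define\{\vk\in\tfrac{2\pi}{L}(\Z+\tfrac12)^2:\
   -\pi/\ta\le k_{-s}<\pi/\ta\},\\
\hat\Lambda_s^*&\define\{\vp\in\tfrac{2\pi}{L}\Z^2:\
   p_s\ne0,\ |p_{-s}|<\pi/\ta\},\\
\Gamma&\define\{\vp\in\tfrac{2\pi}{L}\Z^2:\ |p_+|,|p_-|<\pi/\ta\},\\
\Lambda_{\rm 1D}&\define\{x\in\ta\Z:\ |x|<L/2\}.
\end{split}
\end{equation}
We write $\chi$ for the indicator function of $\Gamma$. Sums over $x$ run over
the $M$ points of $\Lambda_{\rm 1D}$.\footnote{The last three sets are defined
with half-open intervals in \cite{dWL}. This makes no difference since $M$ is
odd.}

The fermion fields $\hat\psi_{r,s}(\vk)$, $\vk\in\Lambda_s^*$, anticommute
with each other and satisfy
\begin{equation}
\{\hat\psi_{r,s}(\vk),\hat\psi^\dag_{r',s'}(\vk')\}
=\Bigl(\frac{L}{2\pi}\Bigr)^2\delta_{r,r'}\delta_{s,s'}\delta_{\vk,\vk'}.
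\end{equation}
The vacuum $\Omega$ is a unit vector annihilated by $\hat\psi_{r,s}(\vk)$ for
$rk_s>0$ and by $\hat\psi^\dag_{r,s}(\vk)$ for $rk_s<0$. Polynomials in the
fields and their adjoints, applied to $\Omega$, form the space $\cD$. Its
completion is the Fock space $\cF$. The densities are
\begin{equation}
\hat J_{r,s}(\vp)\define\Bigl(\frac{2\pi}{L}\Bigr)^2\sum_{\vk\in\Lambda_s^*}
\no{\hat\psi^\dag_{r,s}(\vk)\hat\psi_{r,s}(\vk+\vp)},
\qquad \vp\in\tfrac{2\pi}{L}\Z^2,
\end{equation}
where $k_{-s}+p_{-s}$ is taken modulo $2\pi/\ta$.

\begin{definition}\label{def}
For $v_F>0$, $|\gamma_1|<1$ and $|\gamma_2|<1+\gamma_1$, the regularized Mattis
Hamiltonian is $H=H_0+H_1$, where
\begin{align}
H_0&=v_F\Bigl(\frac{2\pi}{L}\Bigr)^2\sum_{r,s}\sum_{\vk\in\Lambda_s^*}
 rk_s\no{\hat\psi^\dag_{r,s}(\vk)\hat\psi_{r,s}(\vk)},\\
H_1&=\frac{\pi\ta v_F}{L^2}\sum_{\vp\in\Gamma}\sum_{r,s}\hat J_{r,s}(-\vp)
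 \Bigl(\gamma_1\hat J_{-r,s}(\vp)
 +\frac{\gamma_2}{2}\sum_{r'}\hat J_{r',-s}(\vp)\Bigr).\label{H1}
\end{align}
\end{definition}

The space $\cD$ is the linear span of the eigenvectors of $H_0$, so it is the
domain used in \cite{dWL}.

\subsection{Bosonization}
The boson operators and the charges are defined by
\begin{gather}
b_s(\vp)\define-\frac{\ii r}{L}\sqrt{\frac{2\pi\ta}{|p_s|}}\,\hat J_{r,s}(\vp)
\quad\text{with } r=\sgn(p_s),\qquad \vp\in\hat\Lambda_s^*,\label{b}\\
N_{r,s}(x)\define\frac1M\sum_{\vp\in\Gamma,\ p_s=0}
 \hat J_{r,s}(\vp)\,\ee^{\ii p_{-s}x},\qquad x\in\Lambda_{\rm 1D},\label{N}
\end{gather}
and we set $Q_{\pm,s}(x)\define(N_{+,s}(x)\pm N_{-,s}(x))/\sqrt2$.

\begin{proposition}\label{prop}
{\bf (a)} The densities map $\cD$ into itself, and
$\hat J_{r,s}(\vp)^\dag=\hat J_{r,s}(-\vp)$. The $b_s(\vp)$ commute with each
other, and $[b_s(\vp),b^\dag_{s'}(\vp')]=\delta_{s,s'}\delta_{\vp,\vp'}$. The
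charges $N_{r,s}(x)$ are symmetric and commute with all densities.

\noindent{\bf (b)} The free Hamiltonian equals
\begin{equation}\label{Kronig}
H_0=v_F\sum_s\sum_{\vp\in\hat\Lambda_s^*}|p_s|\,b_s^\dag(\vp)b_s(\vp)
 +\frac{\pi v_F}{L}\sum_{r,s,x}N_{r,s}(x)^2 .
\end{equation}

\noindent{\bf (c)} For each $\nu=(\nu_{r,s}(x))\in\Z^{4M}$ there is a unit
vector $\Omega_\nu\in\cD$ with $b_s(\vp)\Omega_\nu=0$ and
$N_{r,s}(x)\Omega_\nu=\nu_{r,s}(x)\Omega_\nu$. Monomials in the $b_s^\dag(\vp)$,
applied to these vectors, span $\cD$.
\end{proposition}
\noindent({\em Proof:} See Appendix~\ref{appA}.)

\subsection{Unboundedness of operators}\label{secUnb}
Given $a_1,\dots,a_d>0$, the corresponding {\em Hermite basis} of $L^2(\R^d)$
is the orthonormal basis on which $(a_jz_j+\partial_j)/\sqrt{2a_j}$ act as
the standard annihilation operators. It lies in the Schwartz space $\cS$, and
the Hermite expansion of any $f\in\cS$ converges in $\cS$
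\cite[Theorem~V.13]{RS}. The following lemma settles all our domain questions.

\begin{lemma}\label{lemU}
Let $T$ be a real invertible $d\times d$ matrix and $t\in\R^d$. Then
\begin{equation}\label{U}
(Uf)(z)\define|\det T|^{-1/2}f\bigl(T^{-1}(z-t)\bigr)
\end{equation}
is unitary on $L^2(\R^d)$ and maps $\cS$ onto $\cS$, where
\begin{equation}\label{subst}
U^\dag zU=t+Tz,\qquad U^\dag\nabla U=(T^{-1})^{\mathsf T}\nabla .
\end{equation}
Let $h,\tilde h$ be symmetric differential operators with polynomial
coefficients such that $U^\dag hU=\tilde h$ on $\cS$, and suppose that
$\tilde h$ is diagonal in a Hermite basis. Then both are essentially
self-adjoint on the span of this basis, and $U^\dag hU=\tilde h$ holds for the
closures.
\end{lemma}

\begin{proof}
The first assertions are the substitution rule and the chain rule. The
operators $h,\tilde h$ are continuous on $\cS$, so each has the same closure on
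the Hermite span as on $\cS$. Since $U\cS=\cS$, these closures are intertwined
by $U$. The closure of $\tilde h$ has an orthonormal basis of eigenvectors and
is therefore self-adjoint. Hence so is the closure of $h$.
\end{proof}

\section{Solution of the Mattis model}\label{secSol}
We introduce the constants
\begin{equation}
\kappa\define\frac{\gamma_2}{1+\gamma_1},\qquad A\define1-\kappa^2,\qquad
\tilde v_F\define v_F\sqrt{1-\gamma_1^2},
\end{equation}
so that $0<A\le1$, and the dispersion relations
\begin{equation}\label{omega}
\omega_\pm(\vp)\define
\begin{cases}
\tilde v_F\sqrt{\frac12\Bigl(|\vp|^2\pm\sqrt{|\vp|^4-A(2p_+p_-)^2}\Bigr)}
 &\text{if }\gamma_2\chi(\vp)p_+p_-\ne0,\\[1ex]
v_F\sqrt{1-\gamma_1^2\chi(\vp)}\;|p_\pm|
 &\text{if }\gamma_2\chi(\vp)p_+p_-=0.
\end{cases}
\end{equation}
On $\hat\Lambda_s^*$ the function $\omega_s$ is positive and even, and outside
$\Gamma$ it equals $v_F|p_s|$.

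\begin{theorem}[de Woul and Langmann \cite{dWL}]\label{thm}
The Hamiltonian $H$ of Definition~\ref{def} is essentially self-adjoint on
$\cD$. For a suitable unitary operator $\cU$ on $\cF$,
\begin{equation}\label{main}
\cU^\dag H\,\cU=\sum_s\sum_{\vp\in\hat\Lambda_s^*}
 \omega_s(\vp)b_s^\dag(\vp)b_s(\vp)+\tilde H_Q+\cE_0
\end{equation}
as an identity of self-adjoint operators, where
\begin{equation}\label{HQ}
\begin{split}
\tilde H_Q={}&\frac{\pi v_F}{L}\sum_{s,x}
 \Bigl((1+\gamma_1)A\,Q_{+,s}(x)^2+(1-\gamma_1)Q_{-,s}(x)^2\Bigr)\\
&+\frac{\pi\ta v_F}{L^2}\sum_s
 \Bigl(\frac{\gamma_2^2}{1+\gamma_1}\bar Q_s^2+\gamma_2\bar Q_s\bar Q_{-s}\Bigr),
 \qquad \bar Q_s\define\sum_xQ_{+,s}(x),
\end{split}
\end{equation}
and
\begin{equation}\label{E0}
\cE_0=\frac12\sum_s\sum_{\vp\in\hat\Lambda_s^*}
 \bigl(\omega_s(\vp)-v_F|p_s|\bigr).
\end{equation}
\end{theorem}
\noindent({\em Proof:} See Appendix~\ref{appB}.)

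\medskip
The operator $\cU$ is explicit. It preserves the charges, and for fixed charges
it is the substitution \eqref{U} with $t$ and $T$ given in \eqref{Ct} and
\eqref{T}.

\section{Final remarks}\label{secFin}
\noindent{\bf 1.} Applying $\cU$ to the basis \eqref{basis} gives a complete
set of eigenstates of $H$. The form $\tilde H_Q$ is positive definite: in
\eqref{rest}, the terms containing $\sigma_\pm(\vzero)$ add up to a positive
multiple of $\sigma_+^2+2\kappa\sigma_+\sigma_-+\sigma_-^2$ with $|\kappa|<1$,
and the other terms are squares with positive coefficients. Thus $\cU\Omega$ is
the unique groundstate, and its energy is $\cE_0$.

\medskip\noindent{\bf 2.} Equations \eqref{subst} and \eqref{schr} give the
action of $\cU$ on the densities, which is the input for density correlation
functions. We have not revisited the results of \cite{dWL} on correlation
functions and on the removal of the cutoffs. The computation of fermion
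correlation functions given there does use Klein factors.

\appendix

\section{Boson-fermion correspondence}\label{appA}

\subsection{Bosonization in 1D}
Let $\alpha$ run over a finite set of flavors and $\ell$ over $\Z+\frac12$.
Consider fermion operators $c_\alpha(\ell)$ obeying the canonical
anticommutation relations, with
$c_\alpha(\ell)\Omega=c^\dag_\alpha(-\ell)\Omega=0$ for $\ell>0$. A
{\em configuration} $S$ is a set of occupied sites $(\alpha,\ell)$ that differs
from the vacuum configuration $\{\ell<0\}$ at finitely many sites. The
occupation number states $\eta_S$, with any choice of signs, are orthonormal
and span $\cD$. Define
\begin{equation}
\rho_\alpha(m)\define\sum_\ell\no{c^\dag_\alpha(\ell)c_\alpha(\ell+m)}
\quad(m\in\Z),\qquad
E\define\sum_{\alpha,\ell}\ell\no{c^\dag_\alpha(\ell)c_\alpha(\ell)}.
\end{equation}

The charge $\rho_\alpha(0)$ and the energy $E$ are diagonal. The eigenvalue of
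$E$ on $\eta_S$ is the sum of $|\ell|$ over the sites where $S$ differs from
the vacuum. Hence the eigenspaces $\cD_\lambda$ of $E$,
$\lambda=0,\frac12,1,\dots$, are finite dimensional. We put
$\cD_\lambda=\{0\}$ for $\lambda<0$.

For $m\ne0$, the vector $\rho_\alpha(m)\eta_S$ is a finite sum of distinct
basis vectors with signs. There is one term for each way of moving a particle
from a site $(\alpha,\ell+m)$ to an empty site $(\alpha,\ell)$. In particular
$\rho_\alpha(m)\cD_\lambda\subset\cD_{\lambda-m}$, and
$\rho_\alpha(m)^\dag=\rho_\alpha(-m)$ on $\cD$.

For integers $\nu=(\nu_\alpha)$, the {\em sea} $\Omega_\nu$ is the basis vector
of the configuration $\{\ell<\nu_\alpha\}$. It has charges $\nu_\alpha$ and
energy $\frac12\sum_\alpha\nu_\alpha^2$, and $\rho_\alpha(m)\Omega_\nu=0$ for
$m>0$.

\begin{lemma}\label{lem1D}
{\bf (a)} $[\rho_\alpha(m),\rho_{\alpha'}(m')]
=m\,\delta_{\alpha,\alpha'}\delta_{m+m',0}$.

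\noindent{\bf (b)} $E=G+\frac12\sum_\alpha\rho_\alpha(0)^2$, where
$G\define\sum_\alpha\sum_{m>0}\rho_\alpha(-m)\rho_\alpha(m)$.

\noindent{\bf (c)} Monomials in the $\rho_\alpha(-m)$, $m>0$, applied to the
seas, span $\cD$.
\end{lemma}

Only the terms with $m\le\lambda$ contribute to $G$ on $\cD_\lambda$. Thus $G$
is well defined, symmetric, and preserves each $\cD_\lambda$.

\begin{proof}
(a) The operator $\rho_\alpha(m)$ commutes with the fields of other flavors,
and
\[
[\rho_\alpha(m),c_\alpha^\dag(\ell)]=c^\dag_\alpha(\ell-m),\qquad
[\rho_\alpha(m),c_\alpha(\ell)]=-c_\alpha(\ell+m).
\]
Shifts of $\ell$ commute, so the Jacobi identity shows that
$X=[\rho_\alpha(m),\rho_{\alpha'}(m')]$ commutes with all fields. Then
$X\Omega$ obeys the vacuum conditions and is a multiple of $\Omega$.
Consequently $X$ is the scalar $\langle\Omega,X\Omega\rangle$ on $\cD$. To
evaluate it, note that $\rho_\alpha(m)\Omega=0$ for $m\ge0$, while the vectors
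$\rho_\alpha(-m)\Omega$, $m>0$, are mutually orthogonal with squared norm $m$.

(b) An {\em inversion} of $S$ is a pair consisting of an occupied site and a
lower empty site of the same flavor. Let $\inv(S)$ be the number of
inversions, which is finite, and define $W\eta_S\define\inv(S)\eta_S$. The
configurations without inversions are the seas. Any other configuration has a
particle directly above an empty site. Moving it down one step preserves the
charges and lowers both $\inv(S)$ and the energy by one. Repeating this until a
sea is reached, we find
\begin{equation}\label{W}
W=E-\tfrac12\sum_\alpha\rho_\alpha(0)^2 .
\end{equation}

We must show that the symmetric operator $R\define W-G$ is zero. Inversions are
the same as possible downward moves, so
\[
\langle\eta_S,G\eta_S\rangle=\sum_\alpha\sum_{m>0}\|\rho_\alpha(m)\eta_S\|^2
=\inv(S).
\]
Thus all diagonal matrix elements of $R$ vanish. Moreover, $R$ commutes with
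$\rho_\alpha(m)$ for $m>0$, since \eqref{W} and (a) give
$[W,\rho_\alpha(m)]=-m\rho_\alpha(m)=[G,\rho_\alpha(m)]$.

Assume by induction that $R=0$ on $\cD_{\lambda'}$ for all $\lambda'<\lambda$;
this is trivially true for $\lambda=0$. On $\cD_\lambda$ we then have
$GR=\sum_{\alpha}\sum_{m>0}\rho_\alpha(-m)R\rho_\alpha(m)=0$, and hence
$R^2=WR$. Taking the trace over $\cD_\lambda$ gives
\begin{equation}
\tr R^2=\sum_{\eta_S\in\cD_\lambda}\inv(S)\,\langle\eta_S,R\eta_S\rangle=0 .
\end{equation}
Since $R$ is symmetric, it vanishes on $\cD_\lambda$.

(c) If $\eta_S$ is not a sea, then $W=G$ gives
\[
\eta_S=\frac1{\inv(S)}\sum_\alpha\sum_{m>0}
 \rho_\alpha(-m)\bigl(\rho_\alpha(m)\eta_S\bigr).
\]
The vectors in parentheses have lower energy, so the claim follows by
induction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}
The component $k_{-s}$ of $\vk\in\Lambda_s^*$ takes $M$ values, and the
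$M\times M$ matrix $M^{-1/2}\ee^{-\ii k_{-s}x}$ is unitary. Therefore
\begin{equation}
\hat\psi_{r,s}(\vk)=\frac{L}{2\pi\sqrt M}\sum_x
 c_{r,s,x}\Bigl(\frac{rLk_s}{2\pi}\Bigr)\ee^{-\ii k_{-s}x}
\end{equation}
defines fermion operators as above, with the $4M$ flavors $\alpha=(r,s,x)$. The
right-hand side has period $2\pi/\ta$ in $k_{-s}$. Inserting it and summing
over $k_{-s}$, we obtain
\begin{equation}
H_0=\frac{2\pi v_F}{L}E,\qquad
\hat J_{r,s}(\vp)=\sum_x\rho_{r,s,x}\Bigl(\frac{rLp_s}{2\pi}\Bigr)
 \ee^{-\ii p_{-s}x}.
\end{equation}
It follows that $N_{r,s}(x)=\rho_{r,s,x}(0)$ and, for $p_s=2\pi rm/L$ with
$m>0$,
\[
b_s(\vp)=\frac{-\ii r}{\sqrt M}\sum_x\frac{\rho_{r,s,x}(m)}{\sqrt m}\,
 \ee^{-\ii p_{-s}x}.
\]
For fixed $r,s,m$, the $M$ operators $b_s(\vp)$ thus arise from the $M$
operators $\rho_{r,s,x}(m)/\sqrt m$ by a unitary matrix. In particular
$\sum_{s,\vp}|p_s|b_s^\dag(\vp)b_s(\vp)=(2\pi/L)G$. Parts (a)--(c) of the
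proposition now follow from the corresponding parts of Lemma~\ref{lem1D}.\qed

\section{Solution of the Mattis model: proof of Theorem~\ref{thm}}\label{appB}

\subsection{The Hamiltonian as a quadratic form}
For $\vp\in\Gamma$ let
\[
\hat\sigma_s(\vp)\define\frac{\sqrt{\pi\ta}}{L}
 \bigl(\hat J_{+,s}(\vp)+\hat J_{-,s}(\vp)\bigr),\qquad
\hat\tau_s(\vp)\define\frac{\sqrt{\pi\ta}}{L}
 \bigl(\hat J_{+,s}(\vp)-\hat J_{-,s}(\vp)\bigr).
\]
Taking the adjoint of either operator changes $\vp$ to $-\vp$. If $p_s\ne0$,
then \eqref{b} gives
\begin{equation}\label{sigmab}
\hat\sigma_s(\vp)=\frac{\ii p_s}{\sqrt{2|p_s|}}
 \bigl(b_s(\vp)+b_s^\dag(-\vp)\bigr),\qquad
\hat\tau_s(\vp)=\ii\sqrt{\frac{|p_s|}{2}}\bigl(b_s(\vp)-b_s^\dag(-\vp)\bigr),
\end{equation}
and hence, omitting the argument $\vp$ on the left,
\[
\hat\sigma_s^\dag\hat\sigma_s+\hat\tau_s^\dag\hat\tau_s
=|p_s|\bigl(b_s^\dag(\vp)b_s(\vp)+b_s^\dag(-\vp)b_s(-\vp)+1\bigr).
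\]
If $p_s=0$, then inverting \eqref{N} gives
$\hat\sigma_s(\vp)=L^{-1}\sqrt{2\pi\ta}\sum_xQ_{+,s}(x)\ee^{-\ii p_{-s}x}$, so
that
\begin{equation}\label{Parseval}
\sum_{\vp\in\Gamma,\ p_s=0}\hat\sigma_s^\dag\hat\sigma_s
 =\frac{2\pi}{L}\sum_xQ_{+,s}(x)^2,\qquad
\hat\sigma_s(\vzero)=\frac{\sqrt{2\pi\ta}}{L}\,\bar Q_s .
\end{equation}
The first identity also holds with $\hat\tau_s$ and $Q_{-,s}$ in place of
$\hat\sigma_s$ and $Q_{+,s}$. Since $\sum_rQ_{r,s}(x)^2=\sum_rN_{r,s}(x)^2$, we
can rewrite \eqref{Kronig} and \eqref{H1} as
\begin{equation}\label{quad}
\begin{split}
H_0&=H_{\rm out}+\frac{v_F}{2}\sum_{\vp\in\Gamma}\sum_s
 \bigl(\hat\sigma_s^\dag\hat\sigma_s+\hat\tau_s^\dag\hat\tau_s-|p_s|\bigr),\\
H_1&=\frac{v_F}{2}\sum_{\vp\in\Gamma}\sum_s
 \bigl(\gamma_1\hat\sigma_s^\dag\hat\sigma_s-\gamma_1\hat\tau_s^\dag\hat\tau_s
 +\gamma_2\hat\sigma_s^\dag\hat\sigma_{-s}\bigr),
\end{split}
\end{equation}
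where $H_{\rm out}\define
v_F\sum_s\sum_{\vp\in\hat\Lambda_s^*\setminus\Gamma}|p_s|b_s^\dag(\vp)b_s(\vp)$.

\subsection{Real coordinates}
Let $w\define(1+\ii)/2$. For a family of operators $X(\vp)$ put
$X^\sharp(\vp)\define wX(\vp)+\bar wX(-\vp)$. The matrix
$\bigl(\begin{smallmatrix}w&\bar w\\ \bar w&w\end{smallmatrix}\bigr)$ is
unitary, and $X^\sharp(\vzero)=X(\vzero)$. Hence, for any two families,
\begin{equation}\label{sharp}
\sum_{\pm}X^\sharp(\pm\vp)^\dag\,Y^\sharp(\pm\vp)
=\sum_\pm X(\pm\vp)^\dag\,Y(\pm\vp).
\end{equation}
We define
\[
\beta_s(\vp)\define b_s^\sharp(\vp),\qquad
\sigma_s(\vp)\define\hat\sigma_s^\sharp(-\vp),\qquad
\tau_s(\vp)\define\hat\tau_s^\sharp(\vp).
\]
The operators $\sigma_s,\tau_s$ are symmetric, and $\sigma_+$ commutes with
$\sigma_-$. By \eqref{quad} and \eqref{sharp},
$H=H_{\rm out}+\sum_{\vp\in\Gamma}h_\vp$ with
\begin{equation}\label{hp}
h_\vp=\frac{v_F}{2}\Bigl((1-\gamma_1)(\tau_+^2+\tau_-^2)
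+(1+\gamma_1)(\sigma_+^2+2\kappa\sigma_+\sigma_-+\sigma_-^2)-|p_+|-|p_-|\Bigr).
\end{equation}
Equation \eqref{sharp} also allows us to replace $b$ by $\beta$ in
$H_{\rm out}$ and in \eqref{main}, since the coefficients there are even in
$\vp$.

The $\beta_s(\vp)$ are unitary combinations of the $b_s(\vp)$, so they obey the
same commutation relations and annihilate the seas. By
Proposition~\ref{prop}(a) and (c), the vectors
\begin{equation}\label{basis}
\prod_s\prod_{\vp\in\hat\Lambda_s^*}
 \frac{\beta_s^\dag(\vp)^{n_s(\vp)}}{\sqrt{n_s(\vp)!}}\;\Omega_\nu ,
\end{equation}
with finitely many non-zero $n_s(\vp)$, are orthonormal and span $\cD$. Fix
$\nu$ and all $n_s(\vp)$ with $\vp\notin\Gamma$, and call the closed span of the
corresponding vectors a {\em sector}. Then $\cF$ is the orthogonal sum of the
sectors.

We identify each sector with $L^2(\R^d)$, using one variable $z=z_s(\vp)$ for
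each of the $d=2M(M-1)$ pairs $(s,\vp)$ with $\vp\in\Gamma$ and $p_s\ne0$. To do
so, we map \eqref{basis} to the Hermite basis for which
$\beta_s(\vp)=(|p_s|z+\partial_z)/\sqrt{2|p_s|}$. From \eqref{sigmab} and
$\ii\bar w=w$ we get, for $p_s\neq0$,
\begin{equation}\label{schr}
\sigma_s=\frac{p_s}{\sqrt{2|p_s|}}(\beta_s+\beta_s^\dag)=p_sz_s,\qquad
\tau_s=\ii\sqrt{\frac{|p_s|}{2}}(\beta_s-\beta_s^\dag)
 =\ii\frac{\partial}{\partial z_s}.
\end{equation}
For $p_s=0$, the operators $\sigma_s$ and $\tau_s$ are combinations of charges.
They are therefore real constants in the sector, and so is $H_{\rm out}$. Thus
$H$ acts in each sector as a Schr\"odinger operator with a quadratic potential.

\subsection{The change of variables}
Fix a sector and $\vp\in\Gamma$. The operator $h_\vp$ involves only the
variables $z=(z_s(\vp))_{s:\,p_s\ne0}$, of which there are two, one, or none.
Completing the square gives
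\begin{equation}\label{square}
\begin{split}
\sigma_+^2+2\kappa\sigma_+\sigma_-+\sigma_-^2={}&(z-t)\cdot C(z-t)\\
&+A\sum_{s:\,p_s=0}\sigma_s^2
 +\delta_{\vp,\vzero}\sum_s(\kappa^2\sigma_s^2+\kappa\sigma_s\sigma_{-s}).
\end{split}
\end{equation}
Here the first term is absent for $\vp=\vzero$, and otherwise
\begin{equation}\label{Ct}
\begin{aligned}
C&=\begin{pmatrix}p_+^2&\kappa p_+p_-\\ \kappa p_+p_-&p_-^2\end{pmatrix},
 &t&=0 &&\text{if }p_+p_-\ne0,\\
C&=p_s^2, &t&=-\kappa\sigma_{-s}/p_s &&\text{if }p_s\ne0,\ p_{-s}=0.
\end{aligned}
\end{equation}
The $2\times2$ matrix has trace $|\vp|^2$ and determinant $Ap_+^2p_-^2$, and it
is diagonal if $\gamma_2=0$. Comparing with \eqref{omega}, we see that in all
cases the eigenvalues of $C$ are $\omega_s^2/\tilde v_F^2$, where $s$ runs over
the indices with $p_s\neq0$. Choose a real orthogonal matrix $O$ with
$O^{\mathsf T}CO=\diag(\omega_s^2/\tilde v_F^2)$, and set
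\begin{equation}\label{T}
T\define O\diag(\mu_s),\qquad
\mu_s\define\sqrt{v_F(1-\gamma_1)|p_s|/\omega_s}\,.
\end{equation}
The non-constant part of $h_\vp$ is
$\frac{v_F}{2}\bigl(-(1-\gamma_1)\Delta+(1+\gamma_1)(z-t)\cdot C(z-t)\bigr)$.
The substitution \eqref{subst} turns it into the sum over these $s$ of
\begin{equation}\label{osc}
\frac{v_F}{2}\Bigl(-\frac{1-\gamma_1}{\mu_s^2}\,\partial_{z_s}^2
 +\frac{(1+\gamma_1)\mu_s^2\omega_s^2}{\tilde v_F^2}\,z_s^2\Bigr)
=\frac{\omega_s}{2|p_s|}\bigl(-\partial_{z_s}^2+p_s^2z_s^2\bigr)
=\omega_s\bigl(\beta_s^\dag\beta_s+\tfrac12\bigr).
\end{equation}

Different $\vp$ involve different variables, so these substitutions together
form a single operator $U$ of the form \eqref{U} on $L^2(\R^d)$. We collect the
terms of $U^\dag HU$ on $\cS$. The terms $\omega_s\beta_s^\dag\beta_s$ in
\eqref{osc}, together with $H_{\rm out}$, give the first term in \eqref{main}.
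The constants $\omega_s/2$ in \eqref{osc} and $-v_F|p_s|/2$ in \eqref{hp} add up
to $\cE_0$. By \eqref{hp} and \eqref{square}, what is left is
\begin{equation}\label{rest}
\begin{split}
\frac{v_F}{2}\sum_s\Bigl[&\sum_{\vp\in\Gamma,\ p_s=0}
 \bigl((1+\gamma_1)A\,\sigma_s(\vp)^2+(1-\gamma_1)\tau_s(\vp)^2\bigr)\\
&+(1+\gamma_1)\bigl(\kappa^2\sigma_s(\vzero)^2
 +\kappa\,\sigma_s(\vzero)\sigma_{-s}(\vzero)\bigr)\Bigr],
\end{split}
\end{equation}
and this equals $\tilde H_Q$ by \eqref{sharp} and \eqref{Parseval}.

Thus \eqref{main} holds on the Schwartz space of each sector, and its
right-hand side is diagonal in the basis \eqref{basis}. By Lemma~\ref{lemU},
$H$ is essentially self-adjoint on the Hermite span in each sector, and
\eqref{main} holds there for the closures. Since $\cD$ is the algebraic direct
sum of these spans, the theorem follows with $\cU$ the direct sum of the
operators $U$.\qed

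\begin{thebibliography}{99}
\bibitem{Mattis} D.~C.~Mattis, Implications of infrared instability in a
two-dimensional electron gas, Phys.\ Rev.\ B {\bf 36}, 745 (1987).

\bibitem{dWL} J.~de~Woul and E.~Langmann, Exact solution of a 2D interacting
fermion model, Commun.\ Math.\ Phys.\ {\bf 314}, 1 (2012); arXiv:1011.1401.

\bibitem{Hlubina} R.~Hlubina, Luttinger liquid in a solvable two-dimensional
model, Phys.\ Rev.\ B {\bf 50}, 8252 (1994).

\bibitem{Luther} A.~Luther, Interacting electrons on a square Fermi surface,
Phys.\ Rev.\ B {\bf 50}, 11446 (1994).

\bibitem{Langmann} E.~Langmann, A 2D Luttinger model, J.\ Stat.\ Phys.\
{\bf 141}, 17 (2010); arXiv:0903.0055.

\bibitem{ML} D.~C.~Mattis and E.~H.~Lieb, Exact solution of a many-fermion
system and its associated boson field, J.\ Math.\ Phys.\ {\bf 6}, 304 (1965).

\bibitem{Kronig} R.~de~L.~Kronig, Zur Neutrinotheorie des Lichtes III, Physica
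{\bf 2}, 968 (1935).

\bibitem{Uhlenbrock} D.~A.~Uhlenbrock, Fermions and associated bosons of
one-dimensional model, Commun.\ Math.\ Phys.\ {\bf 4}, 64 (1967).

\bibitem{Kac} V.~Kac, {\em Vertex Algebras for Beginners}, 2nd ed., American
Mathematical Society (1998).

\bibitem{LM} E.~Langmann and P.~Moosavi, Construction by bosonization of a
fermion-phonon model, J.\ Math.\ Phys.\ {\bf 56}, 091902 (2015);
arXiv:1503.01835.

\bibitem{Haldane} F.~D.~M.~Haldane, `Luttinger liquid theory' of
one-dimensional quantum fluids I, J.\ Phys.\ C {\bf 14}, 2585 (1981).

\bibitem{vDS} J.~von~Delft and H.~Schoeller, Bosonization for beginners ---
refermionization for experts, Ann.\ Phys.\ (Leipzig) {\bf 7}, 225 (1998);
arXiv:cond-mat/9805275.

\bibitem{Sch} K.~Sch\"onhammer, Interacting fermions in one dimension: The
Tomonaga-Luttinger model, arXiv:cond-mat/9710330.

\bibitem{MJD} T.~Miwa, M.~Jimbo and E.~Date, {\em Solitons}, Cambridge
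University Press (2000).

\bibitem{Fjaerestad} J.~O.~Fj{\ae}restad, Ground-state fidelity of Luttinger
liquids: A wave functional approach, arXiv:0712.3439.

\bibitem{Hartley} R.~V.~L.~Hartley, A more symmetrical Fourier analysis applied
to transmission problems, Proc.\ IRE {\bf 30}, 144 (1942).

\bibitem{RS} M.~Reed and B.~Simon, {\em Methods of Modern Mathematical Physics
I: Functional Analysis}, revised ed., Academic Press (1980).
\end{thebibliography}

\end{document}
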